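\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{\'Etale triviality and finite equivariant coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complex Lie group $H$ act on an arbitrary complex analytic space $X$. We characterise the $H$-equivariant coherent sheaves $F$ which are finite in the sense of Weil and Nori. They are those with fibres of bounded dimension whose universal locally free direct summands are \'etale trivial, locally over the ring of invariant regular functions. This extends a theorem of Biswas and O'Sullivan, in which $F$ is locally free and the invariant functions are constant. For cocompact actions we show that the criterion can be checked pointwise. We also describe the finite germs of coherent sheaves in terms of Grassmannians.
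\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be a complex Lie group acting holomorphically on a complex analytic space $X$, and let $F$ be an $H$-equivariant coherent sheaf on $X$. For $f=\sum a_it^i$ in $\mathbb N[t]$, put $f(F)=\bigoplus_i(F^{\otimes i})^{\oplus a_i}$. We call $F$ \emph{$H$-finite} if $f_1(F)$ and $f_2(F)$ are equivariantly isomorphic for some $f_1\ne f_2$. An equivariant vector bundle is \emph{\'etale trivial} if it acquires an invariant frame on some equivariant finite \'etale covering.

For vector bundles on complex projective varieties, \'etale triviality implies finiteness by Weil \cite{We}, and the converse is due to Nori \cite{No}. The equivalence was extended to compact K\"ahler manifolds in \cite{BHS} and to all compact complex manifolds in \cite{Bi}. Biswas and O'Sullivan \cite{BO1} proved it for equivariant vector bundles under the hypothesis
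\begin{equation}\label{e:const}
\text{every $H$-invariant holomorphic function on $X$ is constant on $X_{\mathrm{red}}$.}
\end{equation}
Related results for principal bundles are in \cite{BO2}, and for pseudo-proper fibred categories and stacks in \cite{BV}, \cite{TZ}. All these results concern bundles, and so take place in rigid tensor categories.

We work here in the following generality:
\begin{itemize}
\item $F$ is any equivariant coherent sheaf, so that it need not be dualisable, and
\item nothing is assumed about the invariant functions on $X$.
\end{itemize}

Many finite sheaves are not locally free. Examples are the structure sheaves of closed subspaces, and the direct image of the structure sheaf under the normalisation of a singular compact curve. So it is not $F$ itself that can be expected to be \'etale trivial, but the locally free direct summands of its pullbacks.

Let $Y_d$ be the stack of pairs consisting of a morphism $T\to X$ and a decomposition $F_T=Q\oplus K$ with $Q$ locally free of rank $d$. It carries a universal summand $Q_d$. The invariant \emph{regular} functions on $Y_d$, and on the frame bundle of $Q_d$, are the polynomials in the inclusion $Q\to F_T$ and the projection $F_T\to Q$. We call $Q_d$ \emph{locally \'etale trivial} if, \'etale locally on the spectrum of the ring of invariant regular functions on $Y_d$, it has an invariant regular reduction of structure group to a finite group. The precise definitions are in Section~\ref{s:main}. Our main result is the following (see Theorem~\ref{t:main}).

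\begin{thm}\label{ti1}
Let $H$ act on an arbitrary complex analytic space $X$, and let $F$ be an $H$-equivariant coherent sheaf whose fibres have bounded dimension. The following are equivalent:
\begin{enumerate}
\item $F$ is $H$-finite;
\item $Q_d$ is locally \'etale trivial for every $d\ge1$;
\item the line bundle $Q_1$ is locally \'etale trivial.
\end{enumerate}
\end{thm}

The bound on the fibres is no restriction, because the fibre dimensions of a finite sheaf are roots of $f_1-f_2$. If $F$ is locally free of rank $r$, then $Y_r=X$ and $Q_r=F$. Under \eqref{e:const} no localisation is needed, and we recover the \'etale triviality theorem of \cite{BO1} (Corollary~\ref{c:test}).

When the action is cocompact, meaning that some compact subset of $X$ meets every orbit, it suffices to test at points (see Theorem~\ref{t:point}).

\begin{thm}\label{ti2}
If the action is cocompact, then $F$ is $H$-finite if and only if, at each point of $Y_1$, some positive power and some negative power of $Q_1$ have invariant regular sections which do not vanish there.
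\end{thm}

For coherent sheaves there is also a local problem, which has an explicit solution. Let $\Gr_d(F)\to X$ be the Grassmannian of locally free quotients of $F$ of rank $d$. Let $Z_d\subset\Gr_d(F)$ be the analytic set where the stalk of the universal kernel has no non-zero free direct summand (see Theorem~\ref{t:local}).

\begin{thm}\label{ti3}
A coherent sheaf $F$ is finite on some neighbourhood of $x\in X$ if and only if each $Z_d$ has only finitely many points above $x$.
\end{thm}

We deduce that on a normal space satisfying \eqref{e:const}, the torsion-free $H$-finite sheaves are exactly the \'etale trivial vector bundles (Corollary~\ref{c:normal}).

The splitting theorem used in \cite{BO1} requires duals. Instead we make $F$ dualisable one rank at a time, by killing $\Lambda^{d+1}F$ and inverting $\Lambda^dF$, and then combine the information from the different ranks. That these operations make an object dualisable is known (compare \cite[\S4.9]{Br} and \cite{BT}). The description of the resulting category by an algebra with an action of $\GL_d$ is O'Sullivan's \cite{O}. Actions of $\GL_d$ on affine schemes were applied to finite bundles in \cite{BV}. The relation between semiampleness and \'etale triviality of vector bundles goes back to Fujiwara \cite{Fu}, and the subquotients of fibre functors used for Theorem~\ref{ti2} are analogous to Kinser's rank functors for quivers \cite{Ki}.

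\section{Finite sheaves and locally free summands}\label{s:main}

Tensor categories and tensor functors are $\C$-linear and symmetric. Fix an $H$-equivariant coherent sheaf $F$ on $X$ with $\Lambda^{r+1}F=0$. We write $M^n$ for $M^{\otimes n}$, and similarly for vectors and morphisms. Let $\sC$ be the full tensor category of equivariant direct summands of the sheaves $f(F)$, $f\in\mathbb N[t]$. Every object of $\sC$ is killed by some exterior power.

For a collection of objects, $\add(\cdots)$ denotes the class of direct summands of finite direct sums of its members. Put
\[
\langle M\rangle=\add(M\otimes F^n : n\ge0).
\]
We say that $M$ is \emph{bounded modulo $N$} if $\langle M\rangle\subset\add(E,\langle N\rangle)$ for a single object $E$ of $\sC$, and \emph{bounded} if this holds with $N=0$. Bounded objects are stable under direct sums, direct summands, and tensor product with any object of $\sC$.

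\begin{lem}\label{l:bdd}
Let $M$, $N$, $N'$ be objects of $\sC$.
\begin{enumerate}
\item If $M\otimes F^n$ is a direct summand of $(M\otimes g(F))\oplus J$, with $\deg g<n$ and $J\in\langle N\rangle$, then $M$ is bounded modulo $N$.
\item If $M$ is bounded modulo $N$ and $N^k\otimes N'$ is bounded, then $M^k\otimes N'$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $E=\bigoplus_{j<n}M\otimes F^j$ and use induction on the power of $F$. For (2), the inclusion $\langle M\rangle\subset\add(E,\langle N\rangle)$ gives $\langle M\otimes L\rangle\subset\add(E\otimes L,\langle N\otimes L\rangle)$ for every $L$. So $M\otimes L$ is bounded if $N\otimes L$ is, and we may replace the factors $N$ by $M$ one at a time.
\end{proof}

For $d\ge1$, put $V=\C^d$, $G=\GL(V)$ and $D=\Lambda^dF$. A $G$-algebra is a commutative $\C$-algebra, possibly zero, with a rational action of $G$.

\begin{lem}\label{l:rigid}
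There are a $G$-algebra $B_d$ and a tensor functor $\Phi$ from $\sC$ to $G$-equivariant $B_d$-modules, with $\Phi(F)=B_d\otimes V$, having the following properties.
\begin{enumerate}
\item If $\Phi(M)$ is a direct summand of $\Phi(N)$, then $M\otimes D^m$ is a direct summand of $(N\otimes D^m)\oplus J$ for some $m\ge1$ and $J\in\langle\Lambda^{d+1}F\rangle$.
\item If $\Phi(M)\cong\Phi(N)$, then $(M\otimes D^m)\oplus J'\cong(N\otimes D^m)\oplus J$ for some $m\ge1$ and $J,J'\in\langle\Lambda^{d+1}F\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sC'$ be the quotient of $\sC$ by the tensor ideal of morphisms factoring through an object of $\langle\Lambda^{d+1}F\rangle$. The Schur functors of $F$ with more than $d$ rows vanish in $\sC'$. By Schur--Weyl duality, $V\mapsto F$ therefore extends to a tensor functor from polynomial representations of $G$ to $\sC'$. In particular, the symmetry of $D\otimes D$ is the identity in $\sC'$. We may thus invert $D$. This gives a tensor category $\sC_d$ in which, for $M$ and $N$ in $\sC$,
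\begin{equation}\label{e:colim}
\Hom_{\sC_d}(M,N)=\varinjlim_m\Hom_{\sC'}(M\otimes D^m,N\otimes D^m),
\end{equation}
and a tensor functor $\Psi:\Rep(G)\to\sC_d$ with $\Psi(V)=F$.

We now follow \cite{O}. Since $\Rep(G)$ is semisimple, there is a rational $G$-module $B_d$ with $\Hom_G(U,B_d)=\Hom_{\sC_d}(\Psi U,\mathbf 1)$ naturally in $U$. The tensor product of morphisms makes it a $G$-algebra. By duality,
\[
\Hom_{\sC_d}(\Psi U,\Psi U')=\Hom_G(U\otimes U'^*,B_d)=\Hom_{G,B_d}(B_d\otimes U,B_d\otimes U').
\]
These identifications respect tensor products. They also respect composition, which on both sides is a tensor product followed by a contraction. Every object of $\sC_d$ is a direct summand of some $\Psi U$, so we obtain a fully faithful tensor functor from $\sC_d$ to equivariant $B_d$-modules. Let $\Phi$ be its composite with $\sC\to\sC_d$.

In case (1), by \eqref{e:colim} there are $m$ and a morphism $\alpha:M\otimes D^m\to N\otimes D^m$ with a left inverse $\beta$ in $\sC'$. Write $1-\beta\alpha=\beta'\alpha'$, where $\alpha'$ has target $J\in\langle\Lambda^{d+1}F\rangle$. Then $(\alpha,\alpha')$ is a split monomorphism. In case (2) we may take $\alpha$ invertible in $\sC'$. The cokernel $J'$ of $(\alpha,\alpha')$ is then zero in $\sC'$, so it lies in $\langle\Lambda^{d+1}F\rangle$.
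\end{proof}

Call a $G$-algebra $A$ \emph{stable} if, for every non-trivial one-parameter subgroup $\lambda$ of $G$, the $\lambda$-eigenvectors of non-zero weight generate the unit ideal. Equivalently, no such $\lambda$ fixes a field-valued point of $\Spec A$. If $A$ is stable, so is the target of any $G$-homomorphism from $A$.

We use Luna's slice theorem \cite{Lu} in the following form. If $G$ acts with finite stabilisers on an affine variety $W$, then $W/\!/G$ has an \'etale cover by finitely many affine varieties over each of which $W$ takes the form $G\times^\Gamma S$, with $\Gamma$ finite. In particular the stabilisers fall into finitely many conjugacy classes.

\begin{lem}\label{l:stable}
The following conditions on a $G$-algebra $A$ are equivalent:
\begin{enumerate}
\item $A$ is stable;
\item for every strictly Henselian local $A^G$-algebra $R$, there are a finite subgroup $\Gamma\subset G$ and a homomorphism of $G$-algebras $\C[G/\Gamma]\to A\otimes_{A^G}R$;
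\item $A\otimes f_1(V)\cong A\otimes f_2(V)$ as equivariant $A$-modules, for some $f_1\ne f_2$ in $\mathbb N[t]$.
\end{enumerate}
If they hold, then $A\otimes V^n$ is an equivariant direct summand of $A\otimes g(V)$ for some $n$ and some $g$ of degree less than $n$.
\end{lem}

\begin{proof}
Suppose that $\lambda\ne1$ fixes a point with values in an algebraically closed field $k$. Then (2), with $R=k$, would give a point of $G/\Gamma$ fixed by $\lambda$, which is impossible. Condition (3) would give $f_1(c)=f_2(c)$, where $c$ is the character of $\lambda$ on $V$. This is impossible because $c$ is a non-constant Laurent polynomial. So each of (2) and (3) implies (1).

Assume (1), and let $T\subset G$ be a maximal torus. We claim that for each subtorus $T'$, finitely many elements of $A$ suffice to verify stability for all $\lambda$ in $T'$. If $T'\ne1$, write $1=\sum a_ib_i$, where the $a_i$ are $T'$-eigenvectors with non-trivial characters $\chi_i$. This deals with every $\lambda$ lying in none of the tori $(\ker\chi_i)^0$, and induction on $\dim T'$ deals with the others. Taking $T'=T$, we find a finitely generated stable $G$-subalgebra $A_0$ of $A$.

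Points of closed orbits in $\Spec A_0$ have reductive stabilisers, by Matsushima's theorem. These contain no non-trivial torus, so they are finite. Every orbit closure contains a closed orbit, so all stabilisers are finite. Embed $\Spec A_0$ as a closed $G$-subscheme of a representation. There is an invariant polynomial $h$ which equals $1$ in $A_0$ and vanishes on the closed set of vectors with infinite stabiliser. Then $W=\{h\ne0\}$ is smooth and affine with finite stabilisers, and we have a $G$-homomorphism $\C[W]\to A$. All $G$-orbits and all $T$-orbits in $W$ are closed.

Condition (2) follows from the slice theorem, because $\Spec R\to W/\!/G$ lifts to a member of any \'etale cover.

Since $V$ is faithful, there is an $n$ such that every irreducible representation of every stabiliser occurs in some $V^j$ with $j<n$. Let $U$ be an equivariant vector bundle on $W$. Along any orbit, $U$ is an equivariant quotient of some $g(V)$ with $\deg g<n$, and by reductivity the quotient map extends to an equivariant map over $W$. Finitely many such maps are jointly surjective, and equivariant surjections of vector bundles on $W$ split. So $U$ is a direct summand of $\sO_W\otimes g(V)$ for some $g$ with $\deg g<n$. Taking $U=\sO_W\otimes V^n$ gives the last assertion of the lemma.

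Finally, the map $K_0^G(W)\to K_0^T(W)$ of Grothendieck rings of equivariant vector bundles is injective. This is the splitting principle, which follows from the equivariant projective bundle theorem and homotopy invariance \cite{Th}. Let $\chi$ be a weight of $V$, and let $e$ be a common multiple of the orders of the stabilisers. The $T$-equivariant line bundle $\sO_W\otimes\chi^e$ has a nowhere zero invariant section along each $T$-orbit. It is therefore generated by finitely many invariant sections, say $m$, and their Koszul complex gives $(\chi^e-1)^m=0$ in $K_0^T(W)$. Hence the class of $V$ is integral over $\mathbb Z$. As exact sequences split, we get $f_1(V)\oplus U\cong f_2(V)\oplus U$ over $W$ for some $U$ and some $f_1\ne f_2$. By the previous paragraph we may take $U=\sO_W\otimes g(V)$, which gives (3).
\end{proof}

We now give the definitions used in the introduction. A point of the frame bundle of $Q_d$ over $T\to X$ is a pair of morphisms
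\[
V\otimes\sO_T\xrightarrow{\ s\ }F_T\xrightarrow{\ q\ }V\otimes\sO_T,\qquad qs=1.
\]
Each $\phi:F^a\to F^b$ in $\sC$ gives an $H$-invariant, $G$-equivariant function
\begin{equation}\label{e:coeff}
(s,q)\longmapsto q^b\circ\phi\circ s^a
\end{equation}
with values in $\Hom(V^a,V^b)$. We define the $G$-algebra $A_d$ of \emph{invariant regular functions} on the frame bundle by imposing the formal identities between these expressions. Thus $A_d$ is generated by the entries of $G$-invariant symbols $[\phi]\in A_d\otimes\Hom(V^a,V^b)$, linear in $\phi$, subject to
\[
[\phi\otimes\psi]=[\phi]\otimes[\psi],\qquad[\sigma\phi\tau]=\sigma[\phi]\tau,\qquad[1_{F^a}]=1,
\]
where $\sigma$ and $\tau$ are permutations of tensor factors. The ring of invariant regular functions on $Y_d$ is $A_d^G$. We say that $Q_d$ is \emph{locally \'etale trivial} if $A_d$ satisfies condition (2) of Lemma~\ref{l:stable}. Recall that an equivariant map from a frame bundle to $G/\Gamma$ is a reduction of structure group to $\Gamma$, and so gives a trivialising $\Gamma$-covering.

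The algebra $A_1$ is graded, with $[\phi]$ of degree $b-a$. Its elements of degree $w$ are the \emph{invariant regular sections} of $Q_1^w$. We also call $b-a$ the degree of $\phi$.

\begin{thm}\label{t:main}
The following are equivalent:
\begin{enumerate}
\item $F$ is $H$-finite;
\item $\sC=\add(E)$ for some object $E$ of $\sC$;
\item all $\Sym^nF$ lie in $\add(E)$ for some object $E$ of $\sC$;
\item $Q_1$ is locally \'etale trivial;
\item $Q_d$ is locally \'etale trivial for every $d\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let (S) be the condition that every $B_d$ is stable. Applying $\Phi$ and Lemma~\ref{l:stable} shows that (1) implies (S). We prove
\[
\text{(S)}\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow\text{(S)}\Rightarrow(1).
\]

Assume (S). By Lemmas~\ref{l:stable}, \ref{l:rigid}(1) and \ref{l:bdd}(1), for each $d$ some tensor power of $\Lambda^dF$ is bounded modulo $\Lambda^{d+1}F$. Since $\Lambda^{r+1}F=0$, Lemma~\ref{l:bdd}(2) and descending induction show that each $\Lambda^dF$ has a bounded tensor power. The case $d=1$ gives (2), and (2) clearly implies (3).

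Assume (3), and suppose that $A_1$ is not stable. Then there is a homomorphism $\chi$ from $A_1$ to a field which kills all homogeneous elements of non-zero degree. The symmetriser of $F^n$ has symbol $1$, and is a sum of morphisms factoring through $E$. So for each $n$ there are $\alpha_n:F^n\to E$ and $\beta_n:E\to F^n$ with $\chi[\beta_n\alpha_n]\ne0$. Choose $l$ with $\Lambda^lE=0$. Letting $\mathfrak S_l$ act on $E^l$, we have
\[
\det\bigl([\beta_m\alpha_n]\bigr)_{1\le m,n\le l}
=\Bigl[(\beta_1\otimes\dots\otimes\beta_l)\circ\sum_{\sigma\in\mathfrak S_l}\operatorname{sgn}(\sigma)\sigma\circ(\alpha_1\otimes\dots\otimes\alpha_l)\Bigr]=0.
\]
But $\chi$ sends this matrix to an invertible diagonal matrix. Hence $A_1$ is stable, which is (4).

Assume (4), and let $\lambda$ be a non-trivial one-parameter subgroup of $\GL(V)$. Choose an eigenvector $v\in V$ of non-zero weight and an eigenvector $v'\in V^*$ with $v'(v)=1$. Then $[\phi]\mapsto v'^{\,b}[\phi]v^a$ is a homomorphism $A_1\to A_d$. It takes homogeneous elements of non-zero degree to $\lambda$-eigenvectors of non-zero weight. So $A_d$ is stable, which is (5).

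The assignment $[\phi]\mapsto\Phi(\phi)$ is a $G$-homomorphism $A_d\to B_d$, so (5) implies (S).

Finally assume (S). Let $K_0(\sC)$ be the Grothendieck ring for direct sums. Suppose that the class of $F$ is not a root of any non-zero polynomial over $\mathbb Z$. Then there is a homomorphism $\rho$ from $K_0(\sC)$ to a field of characteristic zero with $\rho(F)$ transcendental. Let $d\ge1$ be the largest integer with $\rho(\Lambda^dF)\ne0$.

We claim that $\rho(J)=0$ for every $J\in\langle\Lambda^{d+1}F\rangle$. By the dual Jacobi--Trudi identity, $\rho$ kills every Schur functor of $F$ with more than $d$ rows. Write $J\oplus J'=\Lambda^{d+1}F\otimes g(F)$. Each positive exterior power of the right side is a direct sum of such Schur functors. Therefore
\[
\Bigl(\sum_i\rho(\Lambda^iJ)t^i\Bigr)\Bigl(\sum_i\rho(\Lambda^iJ')t^i\Bigr)=1.
\]
Both factors are polynomials, so both are constant, and the claim follows.

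By Lemmas~\ref{l:stable} and \ref{l:rigid}(2), we now have $\rho(D)^m\,(f_1-f_2)(\rho(F))=0$ for some $f_1\ne f_2$, a contradiction. Thus $f_1(F)\oplus N\cong f_2(F)\oplus N$ for some $f_1\ne f_2$ and some $N$ in $\sC$. After adding a complement we may take $N=g(F)$, which proves (1).
\end{proof}

\begin{cor}\label{c:test}
Let $F$ be $H$-finite. Let $X'\to X$ be equivariant for a homomorphism $H'\to H$, where $X'$ is non-empty and $(H',X')$ satisfies \eqref{e:const}. Then every locally free $H'$-equivariant direct summand $Q$ of $F_{X'}$ is \'etale trivial.
\end{cor}

\begin{proof}
By \cite[Lemma~2.1]{BO1}, the ring $R$ of invariant holomorphic functions on $X'$ is Henselian local with residue field $\C$. In particular $Q$ has constant rank $d$, which we may suppose positive. Let $P$ be its frame bundle. Formula \eqref{e:coeff} maps $A_d$ to the $H'$-invariant functions on $P$, and $A_d^G$ to $R$. Theorem~\ref{t:main} thus gives an $H'$-invariant, $G$-equivariant map $P\to G/\Gamma$ with $\Gamma$ finite. Its fibre over the base point is an equivariant $\Gamma$-covering of $X'$ on which $Q$ has an invariant frame.
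\end{proof}

The case $X'=X$, $Q=F$ is the \'etale triviality theorem of \cite{BO1}.

\section{Cocompact actions and a pointwise criterion}

In this section a compact subset $K$ of $X$ meets every orbit. The fibres $F(x)$ then have bounded dimension. Also the spaces of morphisms in $\sC$ are finite-dimensional, by the Cartan--Serre argument. Indeed, let $U\Subset U'$ be relatively compact open neighbourhoods of $K$. The sections of an equivariant coherent sheaf fixed by all elements of $H$ form a closed subspace of the Fr\'echet space of sections over $U'$, and also of that over $U$. Restriction is a compact bijection between these subspaces, so they are finite-dimensional.

It follows that $\sC$ has the Krull--Schmidt property, and has countably many isomorphism classes of objects.

\begin{thm}\label{t:point}
The sheaf $F$ is $H$-finite if and only if the following holds. For every $x\in X$, $s\in F(x)$ and $q\in F(x)^*$ with $q(s)=1$, there is an equivariant $\phi:F^a\to F^b$ with $q^b\phi(x)s^a\ne0$ and $a<b$, and there is another such morphism with $a>b$.
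\end{thm}

\begin{proof}
If $F$ is $H$-finite, then $A_1$ is stable. So $1=\sum a_ib_i$ with $a_i$ and $b_i$ homogeneous of opposite non-zero degrees. Evaluating at $(x,s,q)$ gives the condition.

Conversely, assume the condition, and suppose that $F$ is not $H$-finite. By Theorem~\ref{t:main}, $\sO_X$ is not bounded. Choose a maximal set $\Sigma$ of isomorphism classes in $\sC$ which contains $\sO_X$, is closed under tensor product, and contains no bounded object. Then
\begin{equation}\label{e:Sigma}
N\notin\Sigma\iff N^k\otimes N'\text{ is bounded for some $k\ge1$ and $N'\in\Sigma$.}
\end{equation}
So the complement of $\Sigma$ is stable under direct sums, direct summands, and tensor product with any object. Also $F\in\Sigma$, because $N'$ is bounded whenever $F^k\otimes N'$ is.

Call a tensor functor $\omega$ from $\sC$ to finite-dimensional vector spaces \emph{admissible} if
\begin{enumerate}
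\item[(a)] $\omega(N)\ne0$ for every $N\in\Sigma$, and
\item[(b)] the condition of the theorem holds with $\omega$ in place of the fibre at $x$.
\end{enumerate}
The supports of the objects of $\Sigma$ are non-empty, closed, invariant, and stable under finite intersection. They thus have a common point in $K$, and the fibre at this point is admissible. Choose an admissible $\omega$ for which $V=\omega(F)$ has the least dimension $d\ge1$. Put $D=\Lambda^dF$, and let $\Gamma\subset\GL(V)$ be the stabiliser of all the tensors $\omega(\phi)$, for $\phi:F^a\to F^b$. It acts naturally on every $\omega(N)$.

\smallskip\noindent
\emph{Step 1. The group $\Gamma$ is finite. For every $\Gamma$-linear map $u:\omega(M)\to\omega(N)$ and all large $m$, there is a $\tilde u:M\otimes D^m\to N\otimes D^m$ with $\omega(\tilde u)=u\otimes1$.}

The pairs $(s,q)$ with $q(s)=1$ form an algebraic variety, so finitely many $\phi_i:F^{a_i}\to F^{b_i}$ suffice in (b). After adding finitely many more, we may suppose that the vector $e=(\omega(\phi_i))$ of $\bigoplus_i\Hom(V^{a_i},V^{b_i})$ has stabiliser $\Gamma$. Given a one-parameter subgroup $\lambda\ne1$, choose eigenvectors $s$ and $q$ with $q(s)=1$ and $s$ of weight $w\ne0$. Then $\lambda(t)$ multiplies the coordinate $q^{b_i}\omega(\phi_i)s^{a_i}$ by $t^{(b_i-a_i)w}$. So by (b), $\lambda(t)e$ has no limit as $t\to0$. By the Hilbert--Mumford criterion \cite[Theorem~2.1]{MFK}, $e$ has closed orbit and finite stabiliser.

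It suffices to lift $u$ when $M=F^a$ and $N=F^b$. The map $ge\mapsto gu$ on the closed orbit extends to an equivariant polynomial map on the ambient representation. By the first fundamental theorem of invariant theory, $u$ is therefore a linear combination of iterated partial traces of maps $\omega(\psi)$, with $\psi:F^{a+c}\to F^{b+c}$. Now let $\psi:M'\otimes F\to N'\otimes F$ be any morphism. Composing $\psi\otimes1_{F^{d-1}}$ with the inclusion of $D$ in $F^d$ and the projection onto $D$ gives a morphism $M'\otimes D\to N'\otimes D$. Its image under $\omega$ is $d^{-1}\operatorname{tr}_V(\omega(\psi))\otimes1$. So each partial trace can be lifted at the cost of one factor $D$.

\smallskip\noindent
\emph{Step 2. We have $D\notin\Sigma$.}

Suppose that $\theta\in\End(M)$ factors through $M'$ and that $\omega(\theta)=1$. By Fitting's lemma, $M=M_1\oplus M_0$ with $\theta$ invertible on $M_1$ and nilpotent on $M_0$. Then $\omega(M_0)=0$, so
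\begin{equation}\label{e:Fitting}
M=M_1\oplus M_0,\qquad M_1\text{ a direct summand of }M',\qquad M_0\notin\Sigma.
\end{equation}
As $\Gamma$ is finite, some $V^n$ is a $\Gamma$-direct summand of $g(V)$ with $\deg g<n$. By Step 1, \eqref{e:Fitting} applies to $M=F^n\otimes D^m$ and $M'=g(F)\otimes D^m$ for large $m$. So $D^m$ is bounded modulo $M_0$. Lemma~\ref{l:bdd}(2) and \eqref{e:Sigma} give $D\notin\Sigma$.

\smallskip\noindent
\emph{Step 3. There are $N\in\Sigma$, $J\in\langle D\rangle$ and $\alpha:J\to N$ with $\omega(\alpha)$ surjective.}

Let $W_n\subset V^n$ be the sum of the images of the $\omega(\alpha)$, for $\alpha:J\to F^n$ with $J\in\langle D\rangle$. It is stable under $\mathfrak S_n$, and $W_n\otimes V\subset W_{n+1}$. The coordinates of the maps $g\mapsto g^{\otimes n}w$, for $n\ge0$ and $w\in W_n$, thus span a homogeneous ideal $I$ of $\C[\End V]$.

If $v\in V^n$ and the coordinates of $g\mapsto g^{\otimes n}v$ lie in $I$, then $v\in W_n$. Indeed, by Schur--Weyl duality some linear combination $\sum c_ig_i^{\otimes n}$ is a projection with kernel $W_n$. The functional $p\mapsto\sum c_ip(g_i)$ kills the part of $I$ of degree $n$, so this projection kills $v$.

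For a subspace $U$ of $V^*$, consider the tensors $\omega(\phi)^*u$, with $\phi:F^a\to F^n$ and $u\in U^n$. Let $\overline U\subset V^*$ be spanned by their contractions with vectors of $V$ in all factors but one. Then $U\subset\overline U$, and these tensors lie in $\overline U{}^a$. By taking tensor products and permuting factors, we see that $\overline U{}^b$ is spanned by the forms
\begin{equation}\label{e:contr}
(\omega(\phi)^*u)(-\otimes v),\qquad\phi:F^b\otimes F^c\to F^n,\quad u\in U^n,\quad v\in V^c.
\end{equation}
Replacing $\phi$ by $\phi\circ(\psi\otimes1)$ shows that $\omega(\psi)^*$ maps $\overline U{}^b$ into $\overline U{}^a$ for every $\psi:F^a\to F^b$. So there is a quotient tensor functor $\omega_U$ of $\omega$ with $\omega_U(F)=\overline U{}^*$. It inherits (b) from $\omega$.

Let $g$ be a zero of $I$, and let $U$ be the image of its transpose. Then $U^n$ annihilates $W_n$ for every $n$. The forms \eqref{e:contr} with $b=d$ therefore vanish on $\Lambda^dV$, and so $\overline U\ne V^*$. By minimality of $d$, we have $\omega_U(N)=0$ for some $N\in\Sigma$, which we may take indecomposable.

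For a direct summand $N$ of $F^a$, let $I(N)$ be the ideal generated by the coordinates of $g\mapsto g^{\otimes a}v$, for $v\in\omega(N)$. Then $I(N\otimes N')=I(N)I(N')$. Realise each of the countably many indecomposable classes in $\Sigma$ as such a summand. We have shown that the zero sets of the resulting ideals cover the zero set of $I$. As $\C$ is uncountable, finitely many of them do so. By the Nullstellensatz, some tensor product $N\subset F^a$ of these summands satisfies $I(N)\subset I$. Then $N\in\Sigma$ and $\omega(N)\subset W_a$. Composing with the projection $F^a\to N$ gives the required $\alpha$.

\smallskip\noindent
\emph{Step 4. Conclusion.}

The same argument for the opposite category and the dual of $\omega$ gives $N'\in\Sigma$, $J'\in\langle D\rangle$ and $\beta:N'\to J'$ with $\omega(\beta)$ injective. Replace $N$ and $N'$ by $N\otimes N'$, and enlarge $J$ and $J'$. We obtain
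\[
D\otimes L\xrightarrow{\ \alpha\ }N\xrightarrow{\ \beta\ }D\otimes L'
\]
with $N\in\Sigma$, $\omega(\alpha)$ surjective and $\omega(\beta)$ injective. Since $\Gamma$ is finite and $\omega(D)$ is a line, there is a $\Gamma$-linear $u:\omega(L')\to\omega(L)$ with $\omega(\alpha)(1\otimes u)\omega(\beta)=1$. Lift it by Step 1 to $D^m\otimes L'\to D^m\otimes L$, with $m\ge1$. Applying this lift to $m$ factors $L'$ in turn gives
\[
\gamma:(D\otimes L')^m\longrightarrow(D\otimes L)^m,\qquad\omega(\gamma)=(1\otimes u)^{\otimes m}.
\]
Apply \eqref{e:Fitting} to $\theta=\alpha^{\otimes m}\gamma\beta^{\otimes m}$. It shows that $N^m$ is the direct sum of an object of $\langle D\rangle$ and an object outside $\Sigma$. By Step 2, $N^m\notin\Sigma$, which is a contradiction.
\end{proof}

Cocompactness is needed here. On an infinite disjoint union of elliptic curves, torsion line bundles of unbounded order define a sheaf which satisfies the pointwise condition but is not finite.

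\section{Local finiteness and Grassmannians}

A finitely generated module over a local ring will be called \emph{without free part} if it has no non-zero free direct summand. Equivalently, every linear form on it takes values in the maximal ideal. Such modules are stable under direct sums, direct summands, and tensor product with any finitely generated module. Over a Noetherian local ring, the property is unaffected by completion.

On $\Gr_d(F)$ we have the locally split universal sequence
\[
0\longrightarrow\mathcal K\longrightarrow F_{\Gr_d(F)}\longrightarrow\mathcal Q\longrightarrow0.
\]
The set $Z_d$ of points where the stalk of $\mathcal K$ is without free part is the zero set of the image of $\mathcal K\otimes\mathcal K^\vee\to\sO$. It is thus a closed $H$-stable analytic subset, and we give it the reduced structure.

\begin{lem}\label{l:Z}
If $F$ is $H$-finite, then $\mathcal Q|_{Z_d}$ is $H$-finite, and $Z_d\to X$ is a finite morphism.
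\end{lem}

\begin{proof}
At a point of $Z_d$, the stalk of the kernel of $F^a_{\Gr_d(F)}\to\mathcal Q^a$ is without free part. So any morphism from this kernel to $\mathcal Q^b$ vanishes at each point of $Z_d$, and hence restricts to zero on $Z_d$. Every $F^a\to F^b$ therefore induces a morphism $\mathcal Q^a\to\mathcal Q^b$ on $Z_d$, compatibly with composition. It follows that $\mathcal Q|_{Z_d}$ satisfies the same relation as $F$.

On an irreducible curve in a fibre of $Z_d\to X$, the bundle $\mathcal Q$ would be \'etale trivial by Corollary~\ref{c:test}, while its determinant is ample. So the fibres of this projective morphism are finite.
\end{proof}

For the converse we use the following fact from \cite{AB}. Let $B$ be a left and right Noetherian ring. The transpose $\operatorname{Tr}$ is a duality between finitely generated right and left $B$-modules, taken modulo maps factoring through projectives, and in the latter category $\operatorname{Tr}U$ represents $\Tor_1^B(U,-)$. Hence, by Yoneda's lemma, if the functor $\Tor_1^B(U,-)$ is a direct summand of $\Tor_1^B(U',-)$, then $U$ is a direct summand of $U'\oplus B^{\oplus c}$ for some $c$.

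\begin{thm}\label{t:local}
Let $F$ be a coherent sheaf on $X$, and let $x\in X$. Then $F$ is finite on some neighbourhood of $x$ if and only if each $Z_d$ has only finitely many points above $x$.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{l:Z}. For sufficiency, put $R=\sO_{X,x}$ and $M=F_x$. We use the terminology of Section~\ref{s:main} and Lemma~\ref{l:bdd} for the category $\sC$ of direct summands of the $R$-modules $f(M)$. As $R$ is Henselian, finitely generated $R$-modules have the Krull--Schmidt property.

We show by descending induction on $d$ that $D=\Lambda^dM$ has a bounded tensor power. The case $d=1$ says that the $M^n$ involve only finitely many indecomposable modules. A linear dependence between their multiplicities then gives $f_1(M)\cong f_2(M)$, and this isomorphism extends to a neighbourhood of $x$.

For large $d$ we have $D=0$. Suppose now that $P=(\Lambda^{d+1}M)^m$ is bounded, with $m\ge1$. Put $S_k=\Sym^kD$ and $Y=\operatorname{Proj}\bigoplus_kS_k$, a projective $R$-scheme. For $y\in Y$ write
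\[
M\otimes\sO_y=\sO_y^{\oplus e}\oplus K_y,
\]
with $K_y$ without free part. Since $D\otimes\sO_y$ surjects onto $\sO_y$, we have $e\ge d$. Let $Z\subset Y$ be the set where $e=d$. It is the set where $\Lambda^{d+1}M\otimes\sO_y$ is without free part, so it is closed.

Let $y$ be a closed point of $Z$. The projection onto $\sO_y^{\oplus d}$ defines a morphism $\Spec\sO_y\to\Gr_d(M)$ along which the universal kernel pulls back to $K_y$. The local rings of $\Gr_d(M)$ and $\Gr_d(F)$ at the image $z$ of $y$ have the same completion, so $z$ is a point of $Z_d$ above $x$. The tautological map $D\otimes\sO_y\to\sO_y$ sends the summands involving $K_y$ into the maximal ideal, so $y$ is the Pl\"ucker image of $z$. Hence $Z$ has finitely many closed points $y_1,\dots,y_l$. It is therefore finite over the Henselian ring $R$, and so is a disjoint union of local schemes. For any sheaf $\mathcal T$ on $Y$ supported on $Z$, it follows that
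\begin{equation}\label{e:supp}
H^0(Y,\mathcal T)=\bigoplus_j\mathcal T_{y_j},\qquad H^p(Y,\mathcal T)=0\quad(p>0).
\end{equation}

Let $E$ be the direct sum of $R$ and the finitely many indecomposable modules in $\langle P\rangle$. Put $B=\End_R(E)$ and $h=\Hom_R(E,-)$. The functor $h$ takes values in right $B$-modules, commutes with filtered colimits, and takes $\add(E)$ to projective modules. For $N$ in $\sC$, let $\mathcal N$ be the coherent sheaf on $Y$ associated with the finitely generated graded module $\bigoplus_kh(N\otimes S_k)$. Its stalk at $y$ is $h(N\otimes\sO_y)$.

If $y\notin Z$, then $\sO_y$ is a direct summand of $P\otimes\sO_y$. So $N\otimes\sO_y$ is a direct summand of $N\otimes P\otimes\sO_y$. As an $R$-module, the latter is a filtered colimit of modules $N\otimes P\otimes S_k$, which lie in $\add(E)$. Thus $\mathcal N$ is flat over $B$ outside $Z$.

By Serre's theorems, for large $k$ the \v Cech complex of $\mathcal N(k)$ for a finite affine cover is a finite resolution of $h(N\otimes S_k)$. For such $k$ and every left $B$-module $T$, there is then a spectral sequence
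\[
H^p\bigl(Y,\mathcal Tor_i^B(\mathcal N(k),T)\bigr)\Longrightarrow\Tor^B_{i-p}\bigl(h(N\otimes S_k),T\bigr).
\]
The sheaves with $i\ge1$ are supported on $Z$. By \eqref{e:supp}, we obtain an isomorphism of functors
\begin{equation}\label{e:Tor}
\Tor_1^B\bigl(h(N\otimes S_k),-\bigr)\cong\bigoplus_j\Tor_1^B\bigl(h(N\otimes\sO_{y_j}),-\bigr).
\end{equation}

Put $M'=R^{\oplus d}\oplus\Lambda^{d+1}M$, and fix $k\ge1$ for which \eqref{e:Tor} holds with $N=M$ and with $N=M'$. For $y\in Z$, the module $K_y\cong\Lambda^d(\sO_y^{\oplus d})\otimes K_y$ is a direct summand of $\Lambda^{d+1}M\otimes\sO_y$. So $M\otimes\sO_y$ is a direct summand of $M'\otimes\sO_y$. By \eqref{e:Tor} and the fact recalled above, $h(M\otimes S_k)$ is a direct summand of $h(M'\otimes S_k)\oplus h(E)^{\oplus c}$. Multiply by the idempotent of $B$ which projects $E$ onto $R$. We find that
\[
M\otimes S_k\quad\text{is a direct summand of}\quad(M'\otimes S_k)\oplus E^{\oplus c}.
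\]
Each indecomposable summand of $M\otimes S_k$ is thus a summand of $S_k$, or lies in $\langle\Lambda^{d+1}M\rangle$, or is $R$. In the last case $S_k$ cannot be without free part, so $R$ too is a summand of $S_k$. By Lemma~\ref{l:bdd}(1), $S_k$ is bounded modulo $\Lambda^{d+1}M$.

The complement of $S_k$ in $D^k$ is a sum of Schur functors of $M$ with more than $d$ rows, because the corresponding functor vanishes on $\C^d$. So $D^k$ is bounded modulo $\Lambda^{d+1}M$. Lemma~\ref{l:bdd}(2) now shows that $D^{km}$ is bounded.
\end{proof}

\begin{cor}\label{c:normal}
Let $X$ be normal and satisfy \eqref{e:const}. If $F$ is $H$-finite, then its quotient by its torsion subsheaf is an \'etale trivial vector bundle. In particular, a torsion-free equivariant coherent sheaf is $H$-finite if and only if it is an \'etale trivial vector bundle.
\end{cor}

\begin{proof}
By \eqref{e:const}, $F$ has the same generic rank $d$ on all components of $X$, and we may suppose $d\ge1$. Over the dense open set where $F$ is locally free, $Z_d\to X$ is an isomorphism. The closure in $Z_d$ of this open set is finite and bimeromorphic over $X$, by Lemma~\ref{l:Z}. By normality it is isomorphic to $X$. The restriction of $\mathcal Q$ to it is a locally free quotient of $F$ with torsion kernel. It is $H$-finite by Lemma~\ref{l:Z}, and so \'etale trivial by Corollary~\ref{c:test}. Conversely, under \eqref{e:const} \'etale trivial bundles are $H$-finite \cite[Theorem~1.1]{BO1}.
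\end{proof}

Normality cannot be omitted. Let $\nu:\widetilde C\to C$ be the normalisation of a singular reduced compact curve, and put $N=\nu_*\sO_{\widetilde C}$. Multiplication $N^n\to N$ is a split surjection of $N$-modules. Its kernel is killed by the conductor, because $c(a_1\otimes\dots\otimes a_n)=ca_1\cdots a_n\otimes1\otimes\dots\otimes1$ for $c$ in the conductor. Only finitely many indecomposable coherent sheaves on $\widetilde C$ are killed by the conductor. So $N$ is finite and torsion-free, but not locally free.

Nor can the spaces $Y_d$ of Theorem~\ref{ti1} be replaced by the $Z_d$. Take for $C$ a nodal cubic, and put $F=L\oplus N$, with $L$ a line bundle of degree $0$ and infinite order. Then $F$ is finite near each point, so $Z_1$ and $Z_3$ are finite sets. Apart from isolated points, $Z_2$ is $\widetilde C=\mathbb P^1$, and there $\mathcal Q=\nu^*L\oplus\sO$. Thus $\mathcal Q$ is trivial on every $Z_d$, although $F$ is not finite by Corollary~\ref{c:test}.

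Theorems~\ref{ti1} and \ref{ti2} use regular functions on the spaces of summands. We have not determined whether, for compact $X$, arbitrary holomorphic functions would do as well, or whether the converse of Corollary~\ref{c:test} then holds.

\end{document}
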